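\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calH}{{\mathscr H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Lap}{\Delta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Microscopic densities by way of Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20; 60B20}
\keywords{Microscopic density; Fock-Sobolev space; Bergman function}

\begin{abstract}
The main theorem of Ameur and Seo on microscopic densities states that, away from a singular bulk point of a planar eigenvalue ensemble, the density approaches $\Lap Q_0$ exponentially fast. Here $Q_0$ is the dominant part of the potential. We show that this is true when $\Lap Q_0$ is radial and false in every other case, and we prove the corrected statement. One short argument gives all of this: the density equals the Bergman function of a Fock-Sobolev space, and that function is estimated from both sides by explicit integrals.
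\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Homogeneous potentials}
Fix $\lambda>0$ and $c>-1$. Let $Q_0$ be a real-valued, real-analytic function on $\C^*=\C\setminus\{0\}$ such that
$$Q_0(\rho z)=\rho^{2\lambda}Q_0(z)\quad(\rho>0),\qquad \Lap Q_0>0\quad\text{on }\C^*.$$
With $Q_0(0)=0$, this function is continuous and subharmonic on $\C$. The main examples are polynomials, for which $\lambda$ is an integer. We put
$$V_0(z)=Q_0(z)-2c\log|z|.$$

Our conventions are those of \cite{AS}: $\Lap=\partial\dbar$, $dA=dxdy/\pi$, and $D(p,r)$ is an open disc. References to \cite{AS} follow the numbering of its arXiv version.

\subsection{The Bergman function}
Let $d\mu_0=e^{-V_0}dA$. The entire functions in $L^2(\mu_0)$ form the Fock-Sobolev space $L^2_a(\mu_0)$. Its Bergman function is
$$R_0(z)=\sup\Big\{|f(z)|^2e^{-V_0(z)}\,;\ f\in L^2_a(\mu_0),\ \int|f|^2\,d\mu_0\le1\Big\}.$$
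According to \cite[Theorems 1 and 4]{AS}, there should always be an $\alpha>0$ such that
\begin{equation}\label{exp}
R_0(z)=\Lap Q_0(z)\cdot\big(1+O(e^{-\alpha|z|^{2\lambda}})\big),\qquad z\to\infty.
\end{equation}
This cannot be proved in the stated generality, because it is false. The following theorem gives the exact range of validity.

\begin{mth}\label{T1}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Lap Q_0$ is radial, then \eqref{exp} holds with a constant $\alpha>0$ depending only on $Q_0$.
\item For every $Q_0$,
\begin{equation}\label{two}
R_0(z)=\Lap Q_0(z)+\tfrac12\Lap\log\Lap Q_0(z)+O(|z|^{-2\lambda-2}),\qquad z\to\infty.
\end{equation}
\item If $\Lap Q_0$ is not radial, then \eqref{exp} fails for every $\alpha>0$.
\end{enumerate}
\end{mth}

\begin{ex}
The polynomial $Q_0=|z|^4-\frac12|z|^2\re(z^2)$ is positive definite and has no $z^4$-term, as required in \cite[Theorem 1]{AS}. Here $\Lap Q_0(re^{i\theta})=r^2(4-\frac32\cos2\theta)$. For any $c>-1$, formula \eqref{two} gives
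$$R_0(x)=\frac52x^2+\frac3{10x^2}+O(x^{-6}),\qquad x\to+\infty,$$
whereas \eqref{exp} predicts that $R_0(x)-\frac52x^2$ is exponentially small.
\end{ex}

\begin{rem}
The hypothesis in \cite[Theorem 1]{AS} is $Q_0>0$ rather than $\Lap Q_0>0$. This gives no further cases of \eqref{exp}. If $Q_0>0$, then $1\in L^2_a(\mu_0)$, so $R_0>0$ on $\C^*$, and \eqref{exp} fails along any ray on which $\Lap Q_0\le0$.
\end{rem}

\subsection{Microscopic densities}
Let $Q$ be a real-valued, lower semicontinuous function on $\C$ with $\liminf_{\zeta\to\infty}Q(\zeta)/\log|\zeta|>2$. Its equilibrium measure $\sigma$ is the probability measure minimizing
$$\iint\log\frac1{|\zeta-\eta|}\,d\mu(\zeta)d\mu(\eta)+\int Q\,d\mu.$$
We suppose that $0$ is an interior point of the droplet $S=\supp\sigma$, and that
$$Q=Q_0+\re H+Q_1.$$
Here $H$ is a holomorphic polynomial, $H(0)=Q(0)=0$, and $Q_1$ is $C^2$ in a punctured neighbourhood of $0$, with
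$$Q_1=o(|\zeta|^{2\lambda}),\qquad \Lap Q_1=o(|\zeta|^{2\lambda-2}),\qquad \zeta\to0.$$
We also allow a perturbation
$$h=h_0+\sum_{j=1}^s2c_j\log|\zeta-a_j|,\qquad h(0)=0,$$
where the points $a_j\in\C^*$ are distinct, $c_j>-1$, and $h_0$ is continuous with $h_0\le C(1+\log(1+|\zeta|^2))$. This includes the setting of \cite[Theorem 3]{AS}, and that of \cite[Theorem 4]{AS}, where $\Lap Q_0>0$ is understood (cf.\ \cite{AKS}).

Put $V_n=Q-(2c/n)\log|\zeta|-h/n$. The one-point function of the $n$-point ensemble in the potential $V_n$ is
$$\mathbf R_n(\zeta)=\sup_q\frac{|q(\zeta)|^2e^{-nV_n(\zeta)}}{\int|q|^2e^{-nV_n}\,dA},$$
where $q$ ranges over the nonzero polynomials of degree less than $n$. We rescale by
$$R_n(z)=r_n^2\,\mathbf R_n(r_nz),\qquad r_n=n^{-1/2\lambda}.$$
A subsequential limit of the $R_n$ is called a \emph{microscopic density}. There turns out to be exactly one.

\begin{mth}\label{T2}
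As $n\to\infty$, $R_n\to R_0$ locally uniformly on $\C^*$ and in $L^1_{\mathrm{loc}}(\C)$. Moreover, $R_0(z)=O(|z|^{2c})$ as $z\to0$.
\end{mth}

We can now state the corrected form of the main theorem of \cite{AS}.

\begin{mth}\label{T3}
Each microscopic density $R$ satisfies
$$R(z)=\Lap Q_0(z)+\tfrac12\Lap\log\Lap Q_0(z)+O(|z|^{-2\lambda-2}),\qquad z\to\infty.$$
The estimate $R(z)=\Lap Q_0(z)\cdot(1+O(e^{-\alpha|z|^{2\lambda}}))$ holds for some $\alpha>0$ if and only if $\Lap Q_0$ is radial. In that case $\alpha$ can be chosen to depend only on $Q_0$.
\end{mth}

\begin{proof}[Proof that Theorems \ref{T1} and \ref{T2} imply Theorem \ref{T3}]
Theorem \ref{T2} says that $R=R_0$, so Theorem \ref{T1} applies to $R$.
\end{proof}

No symmetry of $Q$ or $h$ is needed. In particular, the exponential estimate holds whenever $Q$ is real-analytic at $0$ and $\Lap Q(0)>0$.

\begin{rem}
Every $Q_0$ arises from some $Q$, so \cite[Theorem 3]{AS} does have counterexamples. Choose $\rho$ so that $d\sigma=\Lap Q_0\cdot\mathbf 1_{D(0,\rho)}\,dA$ has mass $1$, and put
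$$Q(\zeta)=\int\log|1-\zeta/\eta|^2\,d\sigma(\eta)+\max(|\zeta|-\rho,0)^4.$$
The variational conditions \cite[Theorem I.3.3]{ST} identify $\sigma$ as the equilibrium measure, and $Q-Q_0$ is harmonic in $D(0,\rho)$. The normalization of the size of $Q_0$ used in \cite{AS} can be met by first multiplying $Q_0$ by a positive constant.
\end{rem}

\subsection{Comments}
The error in \cite{AS} lies in the proof of Lemma 3.2 there. An auxiliary function $F$ is estimated in (3.4) by $\dbar_\omega F(\zeta,\omega)=O(\omega-\zeta)$, and the constant is then treated as independent of $\zeta$. For $Q=Q_0$ and fixed $\zeta$, Taylor's formula gives
$$\dbar_\omega F(\zeta,\omega)=-\tfrac12(\omega-\zeta)\,\Lap\log\Lap Q_0(\zeta)+O(|\omega-\zeta|^2).$$
When $|\zeta|\asymp r_n$, the coefficient is in general of order $r_n^{-2}$. This cancels the factor $r_n^2$ which was used to discard the corresponding error term. The exponential estimate is quoted in \cite[Theorem 1.4]{AKS}, which needs the same correction. The two principal results of that paper concern radial $Q_0$, for which the estimate is valid.

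The argument in \cite{AS} uses an approximate Bergman projection on $n$-dependent annuli, a polynomial a priori bound, and a final bootstrap. The proof below needs none of these. A single $\dbar$-estimate (Section \ref{S2}) gives all lower bounds. The upper bounds come from Jensen's inequality (Section \ref{S3}) and Fatou's lemma (Section \ref{S4}). The only results we quote are H\"ormander's estimate and the basic properties of equilibrium potentials.

The ingredients have a long history. Correcting a cut-off function by a $\dbar$-estimate is Tian's peak section method \cite{T}, and the coordinate in Lemma \ref{normal} is Bochner's \cite{Bo}. The use of the equilibrium potential as a weight follows \cite{B1,AS}. The second term in \eqref{two} is the curvature term of the Tian-Catlin-Zelditch expansion, see Lu \cite{L}. For $c=0$ and polynomial $Q_0$, Savale and Xiao \cite[Proposition 6]{SX} derive an expansion of the model Bergman kernel from that general theory, so this term is not new. The function $\Lap Q_0$ is radial precisely when the metric $\Lap Q_0\,|dz|^2$ is flat. Theorem \ref{T1}(i) is therefore akin to Berman's exponentially small errors in constant curvature \cite{B2}. For $Q_0=|z|^{2\lambda}$ it also follows from the asymptotics of Mittag-Leffler functions, as noted in \cite{AS}.

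Theorem \ref{T2} was conjectured for bulk singularities in \cite{AS0}. The inequality $R\le R_0$ and the bound at the origin are in \cite[Corollary 4.7]{AS}, and special cases of the equality are in \cite{AS0,AS,AKS}. Marinescu and Savale \cite{MS} prove an analogue for semipositive line bundles on compact Riemann surfaces. The same scheme, with Fatou's lemma for one inequality and trial functions for the other, is used at the edge of the droplet by Cronvall and Wennman \cite{CW}.

\section{An approximation lemma}\label{S2}

We first put $R_n$ and $R_0$ on the same footing. For large $n$, define
\begin{align*}
W_n(z)&=V_0(z)+nQ_1(r_nz)-h(r_nz)\\
&=[\,nQ-n\re H-h\,](r_nz)-2c\log|z|,\\
\calH_n&=\{\,q(z)e^{-nH(r_nz)/2}\,;\ q\text{ a polynomial},\ \deg q<n\,\}.
\end{align*}
For the index $0$, put $W_0=V_0$ and $\calH_0=L^2_a(\mu_0)$. In either case, let $\|\cdot\|_n$ be the norm of $L^2(e^{-W_n}dA)$, let $\pi_n$ be the orthogonal projection onto $\calH_n$, and let $L_n$ be the reproducing kernel of $\calH_n$. A change of variables gives
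\begin{equation}\label{ext}
R_n(z)=L_n(z,z)e^{-W_n(z)},\qquad L_n(z,z)=\sup_{f\in\calH_n,\ \|f\|_n\le1}|f(z)|^2.
\end{equation}
Our assumptions on $Q_1$ and $h$ imply that
\begin{equation}\label{conv}
W_n-V_0\to0\quad\text{locally uniformly on }\C.
\end{equation}

We use H\"ormander's estimate \cite[Section 4.2]{H}: if $\psi\in C^\infty(\C)$, $\Lap\psi>0$ and $v\in C_0^\infty(\C)$, then $\dbar u=v$ has a solution with
$\int|u|^2e^{-\psi}dA\le\int|v|^2e^{-\psi}(\Lap\psi)^{-1}dA$.
It has the following standard extension. If $\psi$ is merely subharmonic on $\C$, and $\Lap\psi\ge\omega$ near $\supp v$ for a positive continuous function $\omega$, then there is a solution with
\begin{equation}\label{hor}
\int|u|^2e^{-\psi}\,dA\le\int|v|^2e^{-\psi}\omega^{-1}\,dA.
\end{equation}
To see this, apply the smooth case to $\psi*\eta_\eps+\eps|z|^2$, where $\eta_\eps$ is a radial mollifier. These weights decrease to $\psi$ as $\eps\downarrow0$, so a weak limit of the solutions satisfies \eqref{hor} by monotone convergence.

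\begin{lem}\label{approx}
There are constants $M$ and $C$ with the following property. If $g\in C_0^\infty(\C)$ and $\supp\dbar g\subset\{|z|>M\}$, then
$$\|g-\pi_ng\|_n^2\le C\int|\dbar g|^2\,|z|^{2-2\lambda}\,d\mu_0$$
for $n=0$, and for all $n\ge n_0(g)$.
\end{lem}

\begin{proof}
Fix $b>0$ with $\Lap Q_0\ge5b|z|^{2\lambda-2}$, and write $K=\supp\dbar g$. It suffices to find subharmonic functions $\psi_n$ on $\C$ such that, with $C$ independent of $n$ and $g$:
\begin{enumerate}[label=(\alph*)]
\item $\Lap\psi_n\ge b|z|^{2\lambda-2}$ near $K$;
\item $\psi_n\le W_n+C$ a.e.\ on $\C$, and $\psi_n\ge V_0-C$ a.e.\ on $K$;
\item an entire function which is square-integrable with respect to $e^{-\psi_n}dA$ near $\infty$ belongs to $\calH_n$.
\end{enumerate}
Indeed, solve $\dbar u=\dbar g$ by \eqref{hor} with $\psi=\psi_n$. Then $g-u\in\calH_n$ by (c). Hence $\|g-\pi_ng\|_n\le\|u\|_n$, and (a) and (b) give the stated bound.

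A positive charge at $0$ destroys subharmonicity, so we spread it over a disc. If $c\le0$, put $M=1$ and $\Lambda=\log|z|$. If $c>0$, choose $M$ with $c\lambda M^{-2\lambda}\le b$ and put
$$\Lambda(z)=\begin{cases}\log M+\dfrac{|z/M|^{2\lambda}-1}{2\lambda},&|z|\le M,\\[2mm] \log|z|,&|z|\ge M.\end{cases}$$
This function is $C^1$ across $|z|=M$. In both cases $c\Lambda\ge c\log|z|$, with equality for $|z|\ge M$, and
\begin{equation}\label{spread}
\Lap(2c\Lambda)\le b|z|^{2\lambda-2}\,\mathbf 1_{D(0,M)}.
\end{equation}
Thus $\psi_0=Q_0-2c\Lambda$ is subharmonic and satisfies (a)--(c).

For large $n$ we use the equilibrium potential. By \cite[Theorems I.1.3 and I.4.3]{ST}, for a suitable constant, the subharmonic function
$\check Q(\zeta)=\mathrm{const.}+\int\log|\zeta-\eta|^2\,d\sigma(\eta)$
satisfies
$$\check Q\le Q\ \text{ a.e.},\qquad \check Q=Q\ \text{ a.e.\ on }S,\qquad \check Q=\log(1+|\zeta|^2)+O(1)\ \text{ on }\C.$$
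Let $h_1=\sum_{c_j<0}2c_j\log|\zeta-a_j|$, so that $-h_1$ is subharmonic. Fix an integer $m\ge s+1$ so large that $h-h_1\le m\check Q+C$, and put
$$\psi_n(z)=[\,(n-m)\check Q-n\re H-h_1\,](r_nz)-2c\Lambda(z).$$

On a fixed disc about $0$ we have $\check Q=Q$ a.e., and so $\Lap\check Q\ge4b|\zeta|^{2\lambda-2}$ if the disc is small. For large $n$, the first term of $\psi_n$ is therefore subharmonic on $\C$, with Laplacian at least $2b|z|^{2\lambda-2}$ near $K\cup\overline{D(0,M)}$. By \eqref{spread}, $\psi_n$ is subharmonic and satisfies (a).

Next,
$$W_n-\psi_n=[\,n(Q-\check Q)+m\check Q-(h-h_1)\,](r_nz)+2c(\Lambda-\log|z|)\ge-C.$$
On $K$, for large $n$, this difference equals $[\,mQ-h+h_1](r_nz)$, which tends uniformly to $h_1(0)$. Together with \eqref{conv}, this gives (b).

Finally, since $c,c_j>-1$ and $m\ge s+1$, we have for fixed $n$
$$\psi_n(z)+n\re H(r_nz)\le n\log|z|^2+O(1),\qquad z\to\infty.$$
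If $f$ is as in (c), then the entire function $q=fe^{nH(r_nz)/2}$ has $|q|^2|z|^{-2n}$ integrable near $\infty$. It is thus a polynomial of degree less than $n$.
\end{proof}

\section{Asymptotics for the Bergman function}\label{S3}

In this section we prove Theorem \ref{T1}, using only the case $n=0$ of Lemma \ref{approx}. We write $E^\sharp(w)$ for the mean of a function $E$ over the circle of radius $|w|$ about $0$. All constants are independent of the point $p$ below.

\begin{lem}\label{normal}
There is a $\delta>0$, depending only on $Q_0$, such that for each $p$ with $|p|=1$ there are holomorphic functions $A$ and $\gamma$ on $D(0,2\delta)$ with the following properties. The map $\gamma$ is univalent, $\gamma(0)=p$, $|\gamma-p|\le\frac12$, $|\gamma'|\ge1/C$, $|\gamma'(0)|^{-2}=\Lap Q_0(p)$, and
$$Q_0(\gamma(w))=\re A(w)+|w|^2+E(w),\qquad |E(w)|\le C|w|^4\le\tfrac12|w|^2.$$
Moreover,
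$$E^\sharp(w)=\kappa|w|^4+O(|w|^6),\qquad \kappa=\frac{\Lap\log\Lap Q_0(p)}{4\Lap Q_0(p)}.$$
If $\Lap Q_0$ is radial, then $E=0$.
\end{lem}

\begin{proof}
Expand $Q_0(p+x)=\sum d_{jl}x^j\bar x^l$, where $d_{lj}=\overline{d_{jl}}$ and $d_{11}=\Lap Q_0(p)$. Put
$$A=d_{00}+2\sum_{j\ge1}d_{j0}x^j,\qquad w=d_{11}^{-1/2}\sum_{j\ge1}d_{j1}x^j.$$
Completing the square, we get
\begin{equation}\label{square}
E:=Q_0(p+x)-\re A-|w|^2=\sum_{j,l\ge2}\Big(d_{jl}-\frac{d_{j1}d_{1l}}{d_{11}}\Big)x^j\bar x^l.
\end{equation}
By compactness of the unit circle, $|d_{jl}|\le C^{1+j+l}$ and $d_{11}\ge1/C$. We can thus solve for $x=x(w)$ on a disc independent of $p$, with uniform bounds. Put $\gamma=p+x(w)$. Then $E=\sum_{j,l\ge2}e_{jl}w^j\bar w^l$, which for small $\delta$ gives the stated estimates with $\kappa=e_{22}$.

To identify $e_{22}$, note that
$$|\gamma'|^2\cdot(\Lap Q_0)\circ\gamma=1+\Lap E=1+4e_{22}|w|^2+O(|w|^3).$$
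Applying $\Lap\log$ at $w=0$ yields $|\gamma'(0)|^2\Lap\log\Lap Q_0(p)=4e_{22}$.

If $\Lap Q_0$ is radial, then $\Lap Q_0(p+x)=|a(p+x)^{\lambda-1}|^2$ for a constant $a$. This is the squared modulus of a holomorphic function, so the matrix $(d_{jl})_{j,l\ge1}$ has rank one and \eqref{square} vanishes.
\end{proof}

Now let $z=\rho p$, where $|p|=1$ and $\rho$ is large, and put $t=\rho^{2\lambda}$. For $G=E$ and $G=E^\sharp$, define
$$I(G)=t\int_{|w|<\delta}e^{-t(|w|^2+G(w))}\,dA(w).$$
Since $|G|\le\frac12|w|^2$, we have $\frac12\le I(G)\le2$ for large $t$.

\begin{lem}\label{sandwich}
For all large $|z|$,
$$\frac{1-Ce^{-t\delta^2/4}}{I(E)}\le\frac{R_0(z)}{\Lap Q_0(z)}\le\frac1{I(E^\sharp)}.$$
\end{lem}

\begin{proof}
Write $\varphi=|w|^2+E$. To a function $f$ on $\C$ we associate the function
$$\tilde f=J\cdot f(\rho\gamma),\qquad J=\rho\gamma'\cdot(\rho\gamma)^c\,e^{-tA/2},$$
on $D(0,2\delta)$. The factor $J$ is holomorphic and zero-free, and
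$$|\tilde f|^2e^{-t\varphi}=|\rho\gamma'|^2\cdot(|f|^2e^{-V_0})\circ(\rho\gamma).$$
Thus the map $\rho\gamma$ pulls $|f|^2d\mu_0$ back to $|\tilde f|^2e^{-t\varphi}dA$. Since $|\rho\gamma'(0)|^{-2}=\Lap Q_0(z)/t$, we also have
\begin{equation}\label{ratio}
\frac{R_0(z)}{\Lap Q_0(z)}=\sup_{f\in\calH_0,\ \|f\|_0\le1}\frac{|\tilde f(0)|^2}{t}.
\end{equation}

\emph{Upper bound.} Suppose that $\tilde f$ is holomorphic in $D(0,\delta)$. By Jensen's inequality and the subharmonicity of $\log|\tilde f|^2$, we have there
$$\big(|\tilde f|^2e^{-t\varphi}\big)^\sharp\ge\exp\big((\log|\tilde f|^2)^\sharp-t\varphi^\sharp\big)\ge|\tilde f(0)|^2e^{-t\varphi^\sharp}.$$
Integration over $D(0,\delta)$ gives
\begin{equation}\label{jensen}
|\tilde f(0)|^2\,I(E^\sharp)\le t\|f\|_0^2.
\end{equation}
In view of \eqref{ratio}, this proves the upper bound.

\emph{Lower bound.} Fix $\chi\in C_0^\infty(D(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $D(0,1)$. Let $g$ be the function which vanishes outside $\rho\gamma(D(0,2\delta))$ and has $\tilde g(w)=\chi(w/\delta)$. Put $f=\pi_0g$ and $u=g-f$. Since $\varphi\ge\frac12|w|^2$,
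$$t\|f\|_0^2\le t\|g\|_0^2\le I(E)+2e^{-t\delta^2/2}.$$
For $\rho>2M$, Lemma \ref{approx} applies. As $\dbar\tilde g=0$ on $D(0,\delta)$, it gives
$$t\|u\|_0^2\le Ct\int|\dbar\tilde g|^2\,\frac{|\rho\gamma|^{2-2\lambda}}{|\rho\gamma'|^2}\,e^{-t\varphi}\,dA\le C'e^{-t\delta^2/2}.$$
The function $\tilde u=1-\tilde f$ is holomorphic in $D(0,\delta)$. Applying \eqref{jensen} to $u$, we get $|1-\tilde f(0)|\le Ce^{-t\delta^2/4}$. It remains to insert $f/\|f\|_0$ in \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Here $E=E^\sharp=0$, and $I(0)=1-e^{-t\delta^2}$. Lemma \ref{sandwich} gives \eqref{exp} with $\alpha=\delta^2/4$.

(ii) For both $G=E$ and $G=E^\sharp$,
$$e^{-tG}=1-tG+O\big(t^2|w|^8e^{t|w|^2/2}\big).$$
The functions $E$ and $E^\sharp$ have the same integral against a radial weight, and $\int_\C|w|^{2j}e^{-t|w|^2}dA=j!\,t^{-j-1}$. Hence, in both cases,
\begin{align*}
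I(G)&=1-t^2\int_{|w|<\delta}E^\sharp\,e^{-t|w|^2}\,dA+O(t^{-2})\\
&=1-2\kappa/t+O(t^{-2}).
\end{align*}
By Lemma \ref{sandwich}, $R_0(z)=\Lap Q_0(z)\,(1+2\kappa/t+O(t^{-2}))$. This is \eqref{two}, since homogeneity gives $2\kappa\Lap Q_0(z)/t=\frac12\Lap\log\Lap Q_0(z)$.

(iii) Write $\Lap Q_0(re^{i\theta})=r^{2\lambda-2}P(\theta)$. Then
$$\Lap\log\Lap Q_0(re^{i\theta})=\frac{(\log P)''(\theta)}{4r^2}.$$
If the periodic function $P$ is not constant, then $(\log P)''(\theta)\ne0$ for some $\theta$. Along that ray, $R_0-\Lap Q_0$ has exact order $r^{-2}$ by \eqref{two}, which rules out \eqref{exp}.
\end{proof}

\section{Convergence of microscopic densities}\label{S4}

We now prove Theorem \ref{T2}. First note that for each $\rho>0$ there is a constant $C_\rho$ such that, for large $n$,
\begin{equation}\label{point}
\sup_{D(0,\rho)}|f|\le C_\rho\|f\|_n\qquad\text{if $f$ is holomorphic in }D(0,\rho+2).
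\end{equation}
Indeed, by \eqref{conv} the $W_n$ are uniformly bounded on $\rho<|z|<\rho+2$. The sub-mean inequality then bounds $f$ on the circle $|z|=\rho+1$, and the maximum principle does the rest.

\begin{lem}\label{limit}
If $z_n\to z$ in $\C$, then $L_n(z_n,z_n)\to L_0(z,z)$.
\end{lem}

\begin{proof}
Choose $f_n\in\calH_n$ with $\|f_n\|_n=1$ and $|f_n(z_n)|^2=L_n(z_n,z_n)$. By \eqref{point}, the $f_n$ form a normal family. By \eqref{conv} and Fatou's lemma, each limit $f$ of a subsequence has $\|f\|_0\le1$, so $|f(z)|^2\le L_0(z,z)$. Thus
$$\limsup L_n(z_n,z_n)\le L_0(z,z).$$

Conversely, let $f\in\calH_0$ with $\|f\|_0\le1$. Take $T>\max(M,|z|+3)$ and put $g(w)=\chi(w/T)f(w)$, with $\chi$ as in Section \ref{S3}. The function $\dbar g$ is supported in $T\le|w|\le2T$, and $|\dbar g|\le C|f|/T$. By Lemma \ref{approx},
$$\|g-\pi_ng\|_n\le CT^{-\lambda}$$
for large $n$, with $C$ independent of $T$. On $D(0,T)$, the function $g-\pi_ng$ equals $f-\pi_ng$ and is holomorphic. So \eqref{point}, with $\rho=|z|+1$, gives
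$$|f(z_n)|-CC_\rho T^{-\lambda}\le|\pi_ng(z_n)|\le L_n(z_n,z_n)^{1/2}\,\|g\|_n.$$
By \eqref{conv}, $\|g\|_n\to\|g\|_0\le1$. Letting first $n\to\infty$ and then $T\to\infty$, we obtain $\liminf L_n(z_n,z_n)\ge|f(z)|^2$. Now take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $L_0(z,z)$ is continuous, so Lemma \ref{limit} says that $L_n(z,z)\to L_0(z,z)$ locally uniformly on $\C$. By \eqref{ext} and \eqref{conv},
$$|z|^{-2c}R_n(z)\to L_0(z,z)e^{-Q_0(z)}=|z|^{-2c}R_0(z)$$
uniformly on bounded subsets of $\C^*$, and the limit is bounded on such sets. Since $|z|^{2c}$ is locally integrable, all the assertions follow.
\end{proof}

\begin{rem}
The full kernels converge as well. They form a normal family, because $|L_n(z,w)|^2\le L_n(z,z)L_n(w,w)$, and a function which is entire in $z$ and $\bar w$ is determined by its values on the diagonal. Hence $L_n\to L_0$ locally uniformly on $\C^2$, which is the form of the conjecture in \cite{AS0}.
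\end{rem}

\begin{thebibliography}{99}

\bibitem{AKS} Y. Ameur, N.-G. Kang and S.-M. Seo, \emph{The random normal matrix model: insertion of a point charge}, arXiv:1804.08587.

\bibitem{AS0} Y. Ameur and S.-M. Seo, \emph{On bulk singularities in the random normal matrix model}, arXiv:1603.06761.

\bibitem{AS} Y. Ameur and S.-M. Seo, \emph{Microscopic densities and Fock-Sobolev spaces}, arXiv:1610.10052.

\bibitem{B1} R. J. Berman, \emph{Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$}, Indiana Univ. Math. J. \textbf{58} (2009).

\bibitem{B2} R. J. Berman, \emph{Sharp asymptotics for Toeplitz determinants and convergence towards the Gaussian free field on Riemann surfaces}, arXiv:1106.4902.

\bibitem{Bo} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc. \textbf{53} (1947), 179--195.

\bibitem{CW} J. Cronvall and A. Wennman, \emph{A direct approach to soft and hard edge universality for random normal matrices}, arXiv:2511.18628.

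\bibitem{H} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{L} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian-Yau-Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem{MS} G. Marinescu and N. Savale, \emph{Bochner Laplacian and Bergman kernel expansion of semipositive line bundles on a Riemann surface}, arXiv:1811.00992.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{SX} N. Savale and M. Xiao, \emph{K\"ahler-Einstein Bergman metrics on pseudoconvex domains of dimension two}, arXiv:2309.10595.

\bibitem{T} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\end{thebibliography}

\end{document}
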